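# Rounding on an edge: a short proof of the lottery theorems for center problems with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris, Pensyl, Srinivasan and Trinh gave approximation algorithms for the $k$-center, knapsack center and matroid center problems with outliers, where each client must also be covered with a prescribed probability. We derive all their main theorems from one short argument. It produces a random point on an edge of a polytope with one coordinate per cluster. For matroids, a single coin flip between the ends of this edge replaces their iterative rounding in a matroid intersection polytope. The guarantees also improve: the exceptional set of clients disappears, and for matroid and cardinality constraints every prescribed probability is met in full.

## 1. Introduction

An instance consists of a metric space $(V,d)$ on $n$ points, an integer $0\le t\le n$, rational probabilities $p\in[0,1]^V$, and one of three constraints on the set $S\subseteq V$ of centers:

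- **Matroid:** $S$ is independent in a matroid, given by an oracle for its rank function $r$.
- **Cardinality:** $|S|\le k$. This is the matroid with $r(A)=\min(|A|,k)$.
- **Knapsack:** $w(S)\le B$, for nonnegative rational weights $w$.

We write $x(A)=\sum_{a\in A}x_a$. Points of $V$ are also called clients. A set $S$ *covers* $v$ at radius $R$ if $d(v,S)\le R$.

A *lottery* is a probability distribution on sets $S$. It is *feasible at radius $R$* if $S$ always satisfies the constraint, always covers at least $t$ clients, and covers each $v$ with probability at least $p_v$. We assume that a feasible lottery exists at some radius, and let $R^*$ be the least such radius.

### Previous results

Harris, Pensyl, Srinivasan and Trinh [1] introduced this model. For fixed $\varepsilon,\gamma>0$ they obtained the following in polynomial time. The numbering is that of their arXiv version.

- **Theorem 1.1.** For $p=0$: a 2-approximation for cardinality and a 3-approximation for matroids. The former was found independently in [7].
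- **Theorem 1.2.** For cardinality: radius $2R^*$, at most $k$ centers, coverage $(1-\varepsilon)t$, and probabilities $(1-\varepsilon)p_v$.
- **Theorem 1.3.** For knapsack: radius $3R^*$, weight at most $(1+\varepsilon)B$, coverage $t$, and probabilities $p_v$.
- **Theorem 1.4, the main theorem.** For matroids and knapsack: radius $3R^*$, a basis (respectively, weight at most $B$), and coverage $t-\gamma^2n$. The probabilities are $p_v-\gamma$, and hold for a fixed set of at least $(1-\gamma)n$ clients.
- **Theorem 5.10, the technical core of Theorem 1.4.** For matroids: radius $3R^*$, a basis plus at most one center, coverage $t$, and probabilities $p_v$.

Later work proves related but different statements. Anegg, Angelidakis, Kurpisz and Zenklusen [2] find a feasible lottery at radius $4R^*$ in the cardinality case. Bajpai, Chakrabarty, Chekuri and Negahbani [5] treat matroid and knapsack lotteries without the requirement that every outcome cover $t$ clients. For $p=0$, Chakrabarty and Negahbani [8] give 3-approximations for knapsack and matroids, and Anegg, Vargas Koch and Zenklusen [4] give a simple greedy 5-approximation for matroids. I know of no proof of Theorem 1.4 other than the one in [1].

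### What is new

**Theorem 1.** *Let $0<\varepsilon\le1$. For each row below, a deterministic algorithm lists the sets and probabilities of a lottery with the stated guarantees, in time $n^{O(1/\varepsilon)}$ times a polynomial in the input size.*

| | Constraint | Radius | Centers, always | Clients covered, always | $\Pr[v\text{ covered}]$, every $v$ |
|---|---|---|---|---|---|
| (a) | matroid | $3R^*$ | a basis | $\ge(1-\varepsilon)t$ | $\ge p_v$ |
| (b) | matroid | $3R^*$ | a basis plus at most one | $\ge t$ | $\ge p_v$ |
| (c) | cardinality | $2R^*$ | at most $k$ | $\ge(1-\varepsilon)t$ | $\ge p_v$ |
| (d) | knapsack | $3R^*$ | weight $\le(1+\varepsilon)B$ | $\ge t$ | $\ge p_v$ |
| (e) | knapsack | $3R^*$ | weight $\le B$ | $\ge(1-\varepsilon)t$ | $\ge(1-\varepsilon)p_v$ |

*In (a) and (c), some listed set covers at least $t$ clients.*

Rows (a) and (e), with $\varepsilon=\min(\gamma^2,1)$, give Theorem 1.4 of [1] with no exceptional clients. Row (c) strengthens Theorem 1.2. Rows (d) and (b) are Theorems 1.3 and 5.10. The last sentence, with $p=0$ and $\varepsilon=1$, gives Theorem 1.1.

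Two changes make the proof short.

1. **We round clusters rather than centers.** The proof in [1] keeps a variable for each center and therefore works in a matroid intersection polytope. It needs chain descriptions of faces, an auxiliary bipartite multigraph, four procedures for rounding cycles and paths, and six propositions to analyze them. But the guarantees depend only on which clusters are served. With one variable per cluster there is a single submodular system, and the ends of each edge differ by at most one exchange.
2. **We guess clients rather than centers.** We guess the first $O(1/\varepsilon)$ steps of the clustering procedure. One linear program then replaces the three configuration programs of [1] and its separate $k$-center algorithm. The Markov-inequality step that created the exceptional clients is no longer needed.

**Credit for the ingredients.** Greedy clustering is from [12], and its ordering by LP values is from [1, 7]. Conditioning an LP on a guess and decomposing a point into vertices both appear in [1]. The linearization we use is standard [6]. The cluster polytope is that of a Rado matroid [13], and such matroids were applied to center problems in [3, 4]. Combining enumeration with low-dimensional faces of matroid polytopes is familiar from budgeted optimization [10, 14]. Lemmas 4 and 5 below are classical, and we prove them in full.

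**External tools.** We cite two general facts from [11, Chapters 6 and 10], needed only for the running time.

- A rational submodular function given by an oracle can be minimized in polynomial time.
- Suppose a rational polytope is defined by inequalities of polynomial bit length and has a polynomial-time separation algorithm. Then in polynomial time one can find a point in it or show that it is empty. One can also write any given rational point in it as a convex combination of affinely independent vertices.

## 2. Clusters and seeds

Put $L=4\lceil1/\varepsilon\rceil$ and fix a radius $R$. Let $N(A)=\{v:d(v,A)\le R\}$ and $N(v)=N(\{v\})$. In the knapsack case let $\bar w_v=\min_{i\in N(v)}w_i$. We treat cardinality as a special case of matroids.

A *packing* is a sequence of clients built as follows. Initially all clients are *remaining*. A step appends a remaining client $j$ and removes its *cluster* $D_j$, the set of remaining clients within distance $2R$ of $j$. Put $c_j=|D_j|$. By the triangle inequality:

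- the balls $N(j)$ of the members of a packing are pairwise disjoint;
- any center in $N(j)$ covers $D_j$ at radius $3R$, and $j$ itself covers $D_j$ at radius $2R$.

The *score* of a remaining client $v$ is defined as follows. In the matroid case, it is the number of remaining clients within distance $2R$ of $v$. In the knapsack case, it is $\bar w_v$. Scores never increase as the packing grows.

Let $s_j$ be the score of $j$ when it was appended. Thus $s_j=c_j$ for matroids and $s_j=\bar w_j$ for knapsack.

A *seed* is a packing $U$ with at most $L$ members. There are at most $(n+1)^L$ seeds. A client $v$ that remains after $U$ is *excluded* by $U$ if $|U|<L$, or if its score after $U$ exceeds $s_u$ for some $u\in U$.

**Lemma 2.** *Every $C\subseteq V$ contains a seed that excludes no client of $C$.*

*Proof.* Repeatedly append a remaining client of $C$ of largest score. Stop after $L$ steps, or when no client of $C$ remains. If some $v\in C$ remains at the end, then there were $L$ steps and $v$ was a candidate in each. Since scores never increase, its final score is at most every $s_u$. ∎

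## 3. From one linear program to a point on an edge

Let $P$ be the set of $y\in[0,1]^V$ satisfying $y(A)\le r(A)$ for all $A\subseteq V$ (matroid case) or $w\cdot y\le B$ (knapsack case).

We seek a probability distribution $q$ on seeds. For each seed $U$ with $q_U>0$, we also seek vectors $x^U\in[0,1]^V$ and $y^U\in P$. They must satisfy

$$
\begin{aligned}
&x^U(V)\ge t,\qquad x^U_v\le y^U(N(v))\quad\text{for all }v,\\
&x^U_v=1\ \text{ if }v\in U,\qquad x^U_v=0\ \text{ if }U\text{ excludes }v,\\
&\textstyle\sum_U q_U\,x^U_v\ge p_v\quad\text{for all }v.
\end{aligned}\tag{LP}
$$

Multiplying the constraints belonging to each $U$ by $q_U$ gives a linear program in the variables $q_U$, $q_Ux^U$ and $q_Uy^U$. Its rank constraints are separated by submodular minimization, so it can be solved within the time bound of Theorem 1.

The program is feasible for $R=R^*$. To see this, draw $S$ from an optimal lottery and apply Lemma 2 to $C=N(S)$. Let $q_U$ be the probability of obtaining the seed $U$, and set

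$$x^U_v=\Pr[v\in N(S)\mid U],\qquad y^U_i=\Pr[i\in S\mid U].$$

Whenever the seed is $U$, the indicator vectors of $N(S)$ and $S$ satisfy all constraints belonging to $U$. Hence so do their conditional expectations. The last line of (LP) says that $\Pr[v\in N(S)]\ge p_v$.

The value $R^*$ is one of the distances $d(u,v)$, possibly zero. From now on, let $R\le R^*$ be the least such distance for which (LP) is feasible, and fix a solution.

For a packing $J$, define its *cluster polytope* by

$$
Z=\begin{cases}
\{z\in[0,1]^J:\ z(A)\le r(N(A))\text{ for all }A\subseteq J\}&\text{(matroid)},\\[2pt]
\{z\in[0,1]^J:\ \bar w\cdot z\le B\}&\text{(knapsack)}.
\end{cases}
$$

For $z\in Z$, write $I=\{j:z_j>0\}$ and $F=\{j:0<z_j<1\}$. If the clusters of $J$ partition $V$, let $\pi(v)$ be the member of $J$ whose cluster contains $v$.

**Proposition 3.** *We can sample a packing $J$ whose clusters partition $V$, and a point $z$ that is a vertex of $Z$ or lies on an edge of $Z$, such that:*

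- **(P1)** *$c(I)\ge c\cdot z\ge t$.*
- **(P2)** *$\mathbb E[z_{\pi(v)}]\ge p_v$ for every $v\in V$.*
- **(P3)** *If $F\ne\emptyset$, we have a set $U\subseteq I\setminus F$ of size $L$ with $s_j\le s_u$ for all $j\in F$ and $u\in U$.*

*Proof.* Draw a seed $U$ from $q$, and write $x=x^U$ and $y=y^U$. Extend $U$ to $J$ by repeatedly appending a remaining client of largest $x$-value, until none remains. This rule, together with $x=1$ on $U$, gives

$$x_{\pi(v)}\ge x_v\qquad\text{for all }v\in V.\tag{1}$$

Summing over $v$ gives $\sum_{j\in J}c_jx_j\ge x(V)\ge t$.

The restriction $x|_J$ lies in $Z$, because the balls $N(j)$ are disjoint. In the matroid case, $x(A)\le y(N(A))\le r(N(A))$ for every $A\subseteq J$. In the knapsack case,

$$\sum_{j\in J}\bar w_jx_j\le\sum_{j\in J}\bar w_j\,y(N(j))\le w\cdot y\le B.$$

Write $x|_J$ as a convex combination of vertices of $Z\cap\{z:c\cdot z\ge t\}$. In the matroid case, separation is again submodular minimization, since $A\mapsto r(N(A))$ is submodular. Draw a vertex $z$ according to the coefficients, so that $\mathbb E[z\mid U]=x|_J$.

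The smallest face of $Z$ containing $z$ has dimension at most one. Otherwise $z$ could move both ways within that face in a direction orthogonal to $c$, and would not be a vertex of the intersection.

Property (P1) holds by construction. By (1), $\mathbb E[z_{\pi(v)}]\ge\sum_Uq_Ux^U_v\ge p_v$, which is (P2).

For (P3), note that $z_j=x_j$ whenever $x_j\in\{0,1\}$, because $z_j\in[0,1]$ has conditional mean $x_j$. In particular $U\subseteq I\setminus F$. So any $j\in F$ was appended after $U$, and it is not excluded because $x_j>0$. Hence $|U|=L$, and the score of $j$ after $U$ is at most every $s_u$. Its later score $s_j$ is no larger. ∎

## 4. Two facts for the matroid case

**Lemma 4.** *In the matroid case, the vertices of $Z$ are 0/1 vectors. The two ends of an edge differ by $\pm e_i$ or by $e_i-e_j$, where the $e_i$ are unit vectors.*

*Proof.* The function $f(A)=r(N(A))$ on subsets of $J$ is integer-valued and submodular, with $f(\emptyset)=0$. Let $z\in Z$ have a fractional coordinate $i$. Call $A$ *tight* if $z(A)=f(A)$. Tight sets are closed under union and intersection, since for tight $A$ and $A'$,

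$$f(A)+f(A')=z(A\cup A')+z(A\cap A')\le f(A\cup A')+f(A\cap A')\le f(A)+f(A').$$

If no tight set contains $i$, put $g=e_i$.

Otherwise, let $T$ be the intersection of all tight sets containing $i$, and let $T'$ be the union of all tight sets not containing $i$. Then $z(T\setminus T')=f(T)-f(T\cap T')$ is an integer. Since $T\setminus T'$ contains $i$, it contains a second fractional coordinate $j$. Every tight set contains both of $i,j$ or neither. Put $g=e_i-e_j$.

In both cases $z\pm\delta g\in Z$ for small $\delta>0$, so $z$ is not a vertex. Thus all vertices are 0/1 vectors.

The midpoint of an edge therefore has a fractional coordinate. Applying the argument to this midpoint shows that the edge is parallel to such a vector $g$. Its ends are 0/1 vectors, so they differ by $\pm g$. ∎

**Lemma 5 (Rado [13]).** *In the matroid case, if $\mathbf 1_K\in Z$, then in polynomial time we can find an independent set with one center in each ball $N(j)$, $j\in K$.*

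*Proof.* We use the standard deletion argument. Start with $E_j=N(j)$, and write $E(A)=\bigcup_{j\in A}E_j$. By hypothesis,

$$r(E(A))\ge|A|\qquad\text{for all }A\subseteq K.\tag{2}$$

Delete elements from the sets $E_j$, one at a time, as long as some deletion preserves (2). Each test is one submodular minimization.

Suppose that at the end some $E_j$ contains distinct elements $a,b$. Neither can be deleted, so there are $A,A'\subseteq K\setminus\{j\}$ such that

$$X=E(A)\cup(E_j\setminus\{a\}),\qquad X'=E(A')\cup(E_j\setminus\{b\})$$

satisfy $r(X)\le|A|$ and $r(X')\le|A'|$. Now $X\cup X'=E(A\cup A'\cup\{j\})$ and $X\cap X'\supseteq E(A\cap A')$. Submodularity and (2) give

$$|A|+|A'|\ge r(X\cup X')+r(X\cap X')\ge|A\cup A'|+1+|A\cap A'|,$$

a contradiction. So every $E_j$ is a singleton, and $E(K)$ is independent by (2). ∎

## 5. Proof of Theorem 1

Sample $J$ and $z$ by Proposition 3. To *serve* a set $K\subseteq J$ means to open a center in $N(j)$ for each $j\in K$. This covers, at radius $3R$, the $c(K)$ clients $v$ with $\pi(v)\in K$. By (P1) and (P2),

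> $(*)$ serving $I$ covers at least $t$ clients, and covers each $v$ with probability at least $p_v$.

In every row we serve $I$ with at most two members removed.

### Matroids and cardinality

If $z$ is a vertex of $Z$, it is integral by Lemma 4, and we put $K=I$. Otherwise $z$ lies strictly between the two ends of an edge. Choose one end $\mathbf 1_K$ at random so that its mean is $z$. Then (P2) gives

$$\Pr[\pi(v)\in K]\ge p_v\qquad\text{for every }v.$$

The set $I$ is the union of the supports of the two ends. So by Lemma 4, either $K=I$ or $K=I\setminus\{j\}$ for some $j\in F$. In the second case, (P3) gives $c_j\le c(U)/L\le c(I)/L$. Hence always

$$c(K)\ge(1-1/L)\,c(I)\ge(1-\varepsilon)t.$$

**(a)** Serve $K$ by an independent set, using Lemma 5, and extend this set to a basis.

**(b)** Do the same, and also open the member of $I\setminus K$ if there is one. This serves $I$, so $(*)$ applies.

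**(c)** We have $|K|\le r(N(K))\le k$. Open $K$ itself, which covers its clusters at radius $2R$.

Finally, $\mathbb E[c(K)]=\mathbb E[c\cdot z]\ge t$. So in (a) and (c), some outcome covers at least $t$ clients.

### Knapsack

We serve a set $K$ by opening the lightest center in each of its balls, at total weight $\bar w(K)$.

Since $z$ lies on a face of dimension at most one, at least $|J|-1$ linearly independent constraints of $Z$ are tight at $z$. At most one of them is the budget constraint. Therefore

$$|F|\le2,\qquad \bar w(I\setminus F)\le\bar w\cdot z\le B.$$

If $F=\emptyset$, serve $I$ in both (d) and (e); its weight is at most $B$. Otherwise take $U$ from (P3) and proceed as follows.

**(d)** Each $j\in F$ has $\bar w_j\le\bar w(U)/L\le B/L$. Thus $\bar w(I)\le(1+2/L)B\le(1+\varepsilon)B$. Serve $I$ and apply $(*)$.

**(e)** Among the $L/2$ members of $U$ with the smallest clusters, choose two distinct members uniformly at random. Remove them from $I$ to obtain $K$, and serve $K$.

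- *Weight.* By (P3), the removed pair weighs at least $\bar w(F)$. So $\bar w(K)\le\bar w(I\setminus F)\le B$.
- *Coverage.* Each removed cluster is no larger than any of the $L/2$ largest clusters of $U$, so its size is at most $2c(I)/L$. Hence $c(K)\ge(1-4/L)\,c(I)\ge(1-\varepsilon)t$.
- *Probabilities.* Given $J$ and $z$, each member of $I$ is removed with probability at most $4/L\le\varepsilon$. So $\Pr[\pi(v)\in K]\ge(1-\varepsilon)\Pr[\pi(v)\in I]\ge(1-\varepsilon)p_v$.

### Listing the lottery

There are only three random choices: one of at most $(n+1)^L$ seeds, one of at most $n+1$ vertices, and one of at most $L^2$ final roundings. All their probabilities are computed explicitly. Enumerating the choices lists the lottery in the stated time. Since $R\le R^*$, Theorem 1 follows. ∎

## 6. The loss in row (a) cannot be removed

This section is not needed for Theorem 1. Section 5.2 of [1] asks whether the matroid problem has a true approximation, one that relaxes only the radius. In the rank-oracle model of [1], the answer is no.

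We use the matroids that Doron-Arad, Kulik and Shachnai [9] constructed for the exact-weight basis problem. A link between that problem and colorful center problems appears in [3].

**Proposition 6.** *Fix $\alpha\ge1$. Any algorithm that samples from a lottery feasible at radius $\alpha R^*$ makes $2^{\Omega(\sqrt n)}$ rank queries in the worst case, for infinitely many $n$.*

*Proof.* Let $m\ge2$ be even. Take $2m$ groups of clients, of sizes $1,2,\dots,2m$, so that $n=m(2m+1)$. Distinct clients are at distance $1$ within a group and $2\alpha$ across groups. Set $t=n/2$ and $p_v=1/2$ for all $v$. Name one point of the $i$-th group $i$, and make all other points loops of the matroid.

Call an $m$-subset of $\{1,\dots,2m\}$ *balanced* if its elements sum to $t$. The complement $\bar H$ of a balanced set $H$ is balanced. Any union of $m/2$ of the pairs $\{i,2m+1-i\}$ is balanced, so there are $M\ge\frac12\binom m{m/2}$ complementary pairs $\{H,\bar H\}$.

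Let the independent sets of $\mathcal M_0$ be the subsets of $\{1,\dots,2m\}$ of size at most $m$ that are not balanced. For balanced $H$, let $\mathcal M_H$ also have $H$ and $\bar H$ independent. These are matroids. Indeed, the augmentation axiom needs checking only when $|A|=m-1$, $|A'|=m$ and $A\not\subseteq A'$. Then $A'\setminus A$ has at least two elements, and at most one of them completes $A$ to a balanced set. Ignoring loops, the rank functions of $\mathcal M_0$ and $\mathcal M_H$ differ only at $H$ and $\bar H$.

For $\mathcal M_H$, a fair choice between $H$ and $\bar H$ shows that $R^*\le1$. Consider any lottery feasible at radius $\alpha R^*$. A center covers only clients of its own group, so each $i$ is open with probability at least $1/2$. Since $|S|\le m$, all these probabilities equal $1/2$, and $|S|=m$ always. The sum $\sum_{i\in S}i$ therefore has mean $t$. It is also always at least $t$, so it always equals $t$. Thus $S$ is always $H$ or $\bar H$.

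Suppose the algorithm makes at most $Q$ queries. Fix its random bits and run it on $\mathcal M_0$. Its queries and output involve at most $Q+1$ complementary pairs. For every other pair $\{H,\bar H\}$, its run on $\mathcal M_H$ is identical and its output is wrong. Averaging over the bits and over a uniformly random pair gives $Q+1\ge M=2^{\Omega(\sqrt n)}$. ∎

Taking $\varepsilon<1/n$ in row (a) gives a feasible lottery at radius $3R^*$. So the running time in that row also cannot be made polynomial in both the input size and $1/\varepsilon$.

## References

1. D. G. Harris, T. Pensyl, A. Srinivasan, K. Trinh. A lottery model for center-type problems with outliers. *ACM Trans. Algorithms* 15(3), 2019. arXiv:1710.00287.
2. G. Anegg, H. Angelidakis, A. Kurpisz, R. Zenklusen. A technique for obtaining true approximations for $k$-center with covering constraints. IPCO 2020. arXiv:2007.03946.
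3. G. Anegg, L. Vargas Koch, R. Zenklusen. Techniques for generalized colorful $k$-center problems. arXiv:2207.02609.
4. G. Anegg, L. Vargas Koch, R. Zenklusen. A simple combinatorial algorithm for robust matroid center. SOSA 2023. arXiv:2211.03601.
5. T. Bajpai, D. Chakrabarty, C. Chekuri, M. Negahbani. Revisiting priority $k$-center: fairness and outliers. ICALP 2021. arXiv:2103.03337.
6. E. Balas. Disjunctive programming: properties of the convex hull of feasible points. *Discrete Appl. Math.* 89, 1998.
7. D. Chakrabarty, P. Goyal, R. Krishnaswamy. The non-uniform $k$-center problem. ICALP 2016.
8. D. Chakrabarty, M. Negahbani. Generalized center problems with outliers. arXiv:1805.02217.
9. I. Doron-Arad, A. Kulik, H. Shachnai. Lower bounds for matroid optimization problems with a linear constraint. arXiv:2307.07773.
10. F. Grandoni, R. Zenklusen. Optimization with more than one budget. arXiv:1002.2147.
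11. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
12. D. S. Hochbaum, D. B. Shmoys. A unified approach to approximation algorithms for bottleneck problems. *J. ACM* 33, 1986.
13. R. Rado. A theorem on independence relations. *Quart. J. Math.* 13, 1942.
14. R. Ravi, M. X. Goemans. The constrained minimum spanning tree problem. SWAT 1996.
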